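\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\brk}{\overline{\operatorname{rk}}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}

\title{Cannon-Thurston fibers for subgroups of locally free kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a word-hyperbolic group and let $K$ be a locally free normal subgroup, such that $G/K$ is virtually free or $K$ is finitely generated. We prove that for every subgroup $H\le K$ of finite rank $N$ the fibers of the Cannon-Thurston map $\partial H\to\partial G$ have at most $2N$ points. The subgroup $H$ need not be normal. The bound is sharp, and it fails if the hypothesis on $H$, on $K$ or on $G/K$ is omitted.

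If $G/K\cong\Z$, then the points with at least three preimages are rational and form finitely many $H$-orbits. If $G$ is the mapping torus of an injective endomorphism of a finitely generated free group, and $N\ge 2$, then there are at most $4N-5$ such orbits, counted with multiplicity.

We also bound the fibers for graphs of hyperbolic groups with free edge groups, in terms of the ranks of segment stabilizers.
\end{abstract}

\maketitle

\section{Introduction}

The universal cover of the fiber of a closed fibered hyperbolic $3$-manifold is a badly distorted plane in $\mathbb H^3$. Cannon and Thurston \cite{CT} showed that it nevertheless extends continuously to the circle at infinity. They also described the fibers of the resulting sphere-filling curve. These are finite, and their size is bounded in terms of the genus alone.

Now let $H\le G$ be word-hyperbolic groups. If the inclusion extends continuously to the boundaries, we denote the extension by $\hat\iota_H:\partial H\to\partial G$ and call it the \emph{Cannon-Thurston map}. For $S\in\partial G$ we put
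\[
\deg_H(S)=|\hat\iota_H^{-1}(S)|,
\]
and we call $S$ \emph{$H$-singular} if $\deg_H(S)\ge3$. Mitra proved that $\hat\iota_H$ exists if $H$ is normal \cite{M1}, and also if $H$ is a vertex group in a finite graph of hyperbolic groups with quasi-isometrically embedded edge groups \cite{M2}. Swarup asked whether the map is finite-to-one in the latter case \cite[Question 1.20]{Be}.

Kapovich and Lustig \cite{KL} considered $H=F_N$ and $G=F_N\rtimes_\varphi\Z$, where $\varphi$ is an atoroidal iwip (that is, fully irreducible) automorphism. They obtained the sharp bounds
\[
\deg_H(S)\le 2N\qquad\text{and}\qquad\sum(\deg_H(S)-2)\le 4N-5,
\]
the sum being taken over the $H$-orbits of singular points. Dowdall, Kapovich and Taylor \cite{DKT} proved the first bound for extensions of $F_N$ by purely atoroidal convex cocompact subgroups of $\Out(F_N)$. Ghosh \cite{Gh} gave a bound in terms of $N$ for all atoroidal automorphisms. Recently Bhattacharyya, Halder, Lazarovich and Mj \cite{BHLM} answered Swarup's question: in both of Mitra's settings $\hat\iota_H$ is uniformly finite-to-one. Their bound depends on the geometry of $G$.

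The rank bounds just quoted all concern normal subgroups. Our main result removes this restriction.

\begin{theor}\label{thm:A}
Let $1\to K\to G\to Q\to1$ be exact, with $G$ word-hyperbolic and $K$ locally free. Assume that $Q$ is virtually free or that $K$ is finitely generated. Then every subgroup $H\le K$ of finite rank $N\ge1$ has a Cannon-Thurston map, and
\[
\deg_H(S)\le 2N\qquad\text{for all }S\in\partial G.
\]
\end{theor}

Theorem~\ref{thm:A} applies, for instance, to every hyperbolic mapping torus
\[
G_\varphi=\langle F,t\mid twt^{-1}=\varphi(w),\ w\in F\rangle
\]
of an injective endomorphism $\varphi$ of a finitely generated free group $F$, with $K=\bigcup_n t^{-n}Ft^n$. Here $\varphi$ need be neither surjective nor irreducible. The bound is attained for every $N\ge2$, see Remark~\ref{rem:sharp}.

The bound involves only the rank of $H$, however large $K$ is. In this respect it resembles the theorem of Dicks and Ventura \cite{DV}, by which the fixed subgroup of an automorphism meets any subgroup of rank $N$ in a subgroup of rank at most $N$. In Appendix~\ref{app} we show that the hypotheses on $H$, $K$ and $Q$ are all needed.

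We deduce Theorem~\ref{thm:A} from a finer statement, Theorem~\ref{thm:types}: each singular point has a \emph{type} in $\partial Q$, and the orbits of any one type satisfy $\sum(\deg_H(S)-2)\le 2N-2$. For cyclic $Q$ there are only two types, and we obtain:

\begin{theor}\label{thm:B}
In Theorem~\ref{thm:A} let $Q=\Z$ and $N\ge2$. Then:
\begin{enumerate}
\item Every $H$-singular point equals $g^\infty$ for some $g\in G\smallsetminus K$.
\item The sum of $\deg_H(S)-2$ over all $H$-orbits of $H$-singular points is at most $4N-4$.
\item If $G=G_\varphi$ and $K=\bigcup_n t^{-n}Ft^n$ as above, then this sum is at most $4N-5$.
\end{enumerate}
\end{theor}

The bound in (3) is sharp for $N\ge3$. We do not know whether it holds in the generality of (2).

In the setting of Swarup's question no bound in terms of $H$ alone is possible, by Example~\ref{ex:1}. The following result takes its place. A finitely generated subgroup of a free group is \emph{compressed} if it lies in no subgroup of smaller rank. Free factors and retracts are compressed.

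\begin{theor}\label{thm:C}
Let the word-hyperbolic group $G$ split as a finite graph of word-hyperbolic groups, whose edge groups are free and quasiconvex in the adjacent vertex groups. Let $H$ be a quasiconvex subgroup of a vertex group $G_v$.
\begin{enumerate}
\item Every $H$-singular point $S$ determines a geodesic ray $e_1e_2\dots$ from $v$ in the Bass-Serre tree, and
\[
\deg_H(S)\le 2\liminf_{n\to\infty}\rk(H\cap G_{e_n}).
\]
\item If the vertex groups are free and the edge groups are compressed in them, then $\deg_H(S)\le2\rk(H)$ for all $S\in\partial G$.
\end{enumerate}
\end{theor}

The proofs have three ingredients. First, the barycenters of three points of a fiber form a quasigeodesic ray towards their common image. This idea is taken from \cite{BHLM}, which builds on \cite{KS}. We use it to approximate the points of a fiber by the images of finitely many points under a sequence of embeddings of one free group into $H$ (Section~\ref{sec:rays}). Second, we prove an index inequality for an arbitrary sequence of such embeddings (Section~\ref{sec:index}). Its proof adapts the orbit-graph count of Gaboriau and Levitt \cite{GL} for $\mathbb R$-trees, and it replaces the $\mathcal Q$-index used in \cite{KL,DKT}. For the iterates of a single automorphism or injective endomorphism, related inequalities are proved in \cite{GJLL,ZZ}. Third, we control the rank of the embedded group by the inertia theorem of Jaikin-Zapirain \cite{JZ}.

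\section{Preliminaries}

\subsection{Subgroups of free groups}

Let $W$ be a free group of finite rank, and let $T$ be its Cayley tree for some basis. A point of $\partial W$ is \emph{rational} if it equals $w^\infty=\lim w^n$ for some $w\ne1$. Rational points have infinite cyclic stabilizer, and all other points have trivial stabilizer.

A finitely generated subgroup $R\ne1$ of $W$ is quasiconvex, so that $\partial R\subseteq\partial W$. We write $T(R)$ for its minimal subtree and call $T(R)/R$ its \emph{core graph}. If $R$ has rank $r\ge2$, then the vertices of valence $\ge3$ cut the core graph into at most $3r-3$ \emph{natural edges}.

We use two standard facts about intersections. If $A,B$ are quasiconvex subgroups of a hyperbolic group, then so is $A\cap B$, and $\partial(A\cap B)=\partial A\cap\partial B$. If $P,V\le W$ are finitely generated, then $P\cap uVu^{-1}\ne1$ for only finitely many double cosets $PuV$ in $W$, see \cite{St}.

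Put $\brk(R)=\max\{0,\rk(R)-1\}$. The next theorem says that compressed subgroups are strongly inert.

\begin{thm}[{\cite{JZ}, building on \cite{AJ}}]\label{thm:inert}
Let $W$ be a compressed subgroup of a finitely generated free group $F$. Then every finitely generated $H\le F$ satisfies
\[
\sum_{HxW\subseteq F}\brk(H\cap xWx^{-1})\le\brk(H).
\]
In particular $\rk(H\cap W)\le\rk(H)$.
\end{thm}

\subsection{The Cannon-Thurston map}\label{sub:CT}

We consider a word-hyperbolic group $G$ which acts cocompactly on a graph $\cB$ in one of the following ways.
\begin{itemize}
\item[(T)] $\cB$ is the Bass-Serre tree of a splitting as in Theorem~\ref{thm:C}.
\item[(N)] $\cB$ is a Cayley graph of $Q=G/K$, where $K$ is free of finite rank.
\end{itemize}
In either case every vertex stabilizer $G_v$ has a Cannon-Thurston map \cite{M2,M1}. By restriction, so does every quasiconvex subgroup $H$ of $G_v$. Conjugation by $g\in G$ induces a homeomorphism $\partial H\to\partial(gHg^{-1})$, written $X\mapsto gX$, and we have $\hat\iota_{gHg^{-1}}(gX)=g\,\hat\iota_H(X)$.

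If $g,w\in G$ have infinite order and no common nontrivial power, then $wg^{-\infty}\ne g^{-\infty}$. The north-south dynamics of $g$ then give
\begin{equation}\label{eq:NS}
g^nwg^{-n}\to g^\infty\quad\text{in }G\cup\partial G.
\end{equation}

\subsection{Attracting fixed points}

This subsection is needed only for Theorem~\ref{thm:B}(3) and for the examples. Let $H$ be free of rank $N\ge2$ and let $\Theta$ be an automorphism of $H$. A fixed point of $\Theta$ in $\partial H$ is \emph{attracting} if it attracts a neighborhood of itself in $H\cup\partial H$. It is \emph{repelling} if it is attracting for $\Theta^{-1}$. Let $a(\Theta)$ be the number of $\Fix(\Theta)$-orbits of attracting fixed points. Two automorphisms are \emph{isogredient} if they are conjugate by an inner automorphism.

\begin{thm}[\cite{GJLL}]\label{thm:GJLL}
Every fixed point of $\Theta$ in $\partial H\smallsetminus\partial\Fix(\Theta)$ is attracting or repelling. If $\Theta_1,\dots,\Theta_k$ lie in one outer class and are pairwise non-isogredient, then
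\[
\sum_i\bigl(2\rk\Fix(\Theta_i)+a(\Theta_i)-2\bigr)\le2N-2.
\]
\end{thm}

An outer automorphism $\theta$ is \emph{atoroidal} if it has no nontrivial periodic conjugacy class. For such $\theta$ put
\[
I(\theta)=\sum\max\{0,a(\Theta)-2\},
\]
summed over the isogredience classes in $\theta$. In the mapping torus $H\rtimes\langle s\rangle$ of $\theta$ we identify the automorphisms in $\theta$ with the elements of $Hs$. Isogredience then becomes conjugacy by $H$.

\begin{thm}[\cite{KL}]\label{thm:KL}
If $\theta\in\Out(F_N)$ is an atoroidal iwip, then $I(\theta)+I(\theta^{-1})\le4N-5$.
\end{thm}

This follows from the inequality of \cite{KL} quoted in the introduction. Indeed, by \eqref{eq:NS} the attracting fixed points of $g\in Hs^{\pm1}$ are mapped to $g^\infty$. Moreover $g^\infty$ determines $g$, because its stabilizer is cyclic.

\section{An index inequality for sequences of embeddings}\label{sec:index}

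Throughout this section $P$ is a free group of rank $r\ge2$, the group $H$ is free of finite rank, and $\alpha_n:P\to H$ are injective homomorphisms. They induce injections $\alpha_n:\partial P\to\partial H$.

\begin{prop}\label{prop:index}
Let $A_1,\dots,A_k$ be disjoint finite subsets of $\partial H$ with $|A_j|\ge3$. Assume that the points of $\bigcup A_j$ have trivial stabilizers and lie in pairwise distinct $H$-orbits. Suppose that there are elements $h_{j,n}\in H$ and rational points $Z_X\in\partial P$ such that
\[
\lim_{n\to\infty}h_{j,n}\,\alpha_n(Z_X)=X\qquad\text{for all $j$ and all }X\in A_j.
\]
Then $\sum_j(|A_j|-2)\le2r-2$.
\end{prop}

\subsection{Places and branches}

Fix a non-principal ultrafilter $\omega$ on $\mathbb N$. For a sequence $u=(u_n)$ in $H$ define
\[
\lambda_u:\partial P\to\partial H,\qquad\lambda_u(Z)=\lim\nolimits_\omega u_n^{-1}\alpha_n(Z).
\]
Call $u$ and $u'$ equivalent if $u_n^{-1}u_n'$ is $\omega$-almost surely equal to a constant $h\in H$. In that case $\lambda_{u'}=h^{-1}\lambda_u$.

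\begin{defn}
A \emph{place} is an equivalence class of sequences. The \emph{branches} at a place $u$ are the non-empty fibers of $\lambda_u$. The \emph{label} of a branch $\delta$ is the $H$-orbit of the point $\lambda_u(\delta)$. For $E\subseteq\partial P$ we denote by $d_E(u)$ the number of branches at $u$ which meet $E$.
\end{defn}

The group $P$ acts on places by $pu=(\alpha_n(p)u_n)$, and $\lambda_{pu}(pZ)=\lambda_u(Z)$. Hence $P$ acts on the pairs $(u,\delta)$, where $\delta$ is a branch at $u$, and this action preserves labels.

\begin{lem}\label{lem:stab}
The stabilizer of $(u,\delta)$ in $P$ embeds in the stabilizer of $\lambda_u(\delta)$ in $H$. In particular it is cyclic.
\end{lem}

\begin{proof}
If $p$ fixes the place $u$, then $u_n^{-1}\alpha_n(p)u_n$ is $\omega$-almost surely a constant $\vartheta(p)$. The map $\vartheta$ is an injective homomorphism, and $\lambda_u(pZ)=\vartheta(p)\lambda_u(Z)$.
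\end{proof}

\begin{lem}\label{lem:sum}
Let $E\subseteq\partial P$ be finite, with $|E|\ge3$. Then only finitely many places satisfy $d_E(u)\ge3$, and the sum of $d_E(u)-2$ over these places is $|E|-2$.
\end{lem}

\begin{proof}
The convex hull of $\alpha_n(E)$ in the Cayley tree of $H$ is a tree with finitely many branch points, whose ends are labelled by $E$. Its labelled homeomorphism type is $\omega$-almost surely constant. In this type, collapse each segment between adjacent branch points whose length is $\omega$-bounded. We get a tree with $|E|$ ends, and its branch points define distinct places.

Two points $Z,Z'\in E$ lie in different branches at $u$ if and only if the distance from $u_n$ to the line $(\alpha_n(Z),\alpha_n(Z'))$ is $\omega$-bounded. So the places with $d_E(u)\ge3$ are exactly the branch points of the collapsed tree, and $d_E(u)$ is the valence. In a tree with $|E|$ ends and no leaves, the valences minus $2$ add up to $|E|-2$.
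\end{proof}

\subsection{The count}

\begin{proof}[Proof of Proposition~\ref{prop:index}]
Fix a basis $\mathcal A$ of $P$. The Schreier graph of the $P$-orbit of a rational point is connected and contains exactly one cycle. We can therefore choose a finite set $B$ of rational points with two properties. It contains all the points $Z_X$ and $aZ_X$, for $a\in\mathcal A$. In each orbit that it meets, it spans a connected subgraph containing the cycle. The graph spanned by $B$ then has Euler characteristic zero. With $B_a=B\cap aB$, this means that
\[
|B|=\sum_{a\in\mathcal A}|B_a|.
\]
Note also that $|B_a|\ge3$.

We define two finite graphs. The vertices of $\cO$ are the places $u$ with $d_B(u)\ge3$. Whenever $d_{B_a}(u)\ge3$, we put an edge labelled $a$ from $a^{-1}u$ to $u$. Both places are vertices, since $B_a$ and $a^{-1}B_a$ lie in $B$.

The vertices of $\cO'$ are the pairs $(u,\delta)$, where $u$ is a vertex of $\cO$ and $\delta$ is a branch at $u$ meeting $B$. Whenever $d_{B_a}(u)\ge3$ and $\delta$ meets $B_a$, we put an edge labelled $a$ from $a^{-1}(u,\delta)$ to $(u,\delta)$. Forgetting $\delta$ gives an immersion $\cO'\to\cO$. By Lemma~\ref{lem:sum},
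\begin{equation}\label{eq:chi}
\chi(\cO')-2\chi(\cO)=(|B|-2)-\sum_{a\in\mathcal A}(|B_a|-2)=2r-2.
\end{equation}

The graph $\cO'$ is a subgraph of the Schreier graph of a $P$-set. So the fundamental group of each component embeds in the stabilizer of any of its vertices. By Lemma~\ref{lem:stab}, every component of $\cO'$ has $\chi\ge0$.

For a component $C$ of $\cO$, with preimage $C'$ in $\cO'$, put $i(C)=\chi(C')-2\chi(C)$. If $C$ is not a tree, then $\chi(C)\le 0$ and so $i(C)\ge0$. If $C$ is a tree, then each component of $C'$ embeds in $C$. Thus $C'$ consists of at least three trees, and again $i(C)\ge0$.

Let $u^j$ be the place of the sequence $(h_{j,n}^{-1})$. For $X\in A_j$, the branch $\delta_X$ at $u^j$ which contains $Z_X$ has label $HX$. Hence $u^j$ is a vertex of $\cO$, and $(u^j,\delta_X)$ is a vertex of $\cO'$. Its component is a tree, by Lemma~\ref{lem:stab}. Different points $X$ give different components, because labels are constant on components. So if the set $J=\{j:u^j\in C\}$ is non-empty, then
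\[
i(C)\ge\sum_{j\in J}|A_j|-2\ge\sum_{j\in J}(|A_j|-2).
\]
Summing over all $C$ and using \eqref{eq:chi} proves the proposition.
\end{proof}

\section{Vertical rays}\label{sec:rays}

In this section $G$ acts on $\cB$ as in (T) or (N).

\subsection{Barycenters}

Let $\pi:\cX\to\cB$ be the usual geometric model. Thus $\cX$ is a locally finite hyperbolic graph on which $G$ acts properly and cocompactly, and $\pi$ is equivariant and $1$-Lipschitz. The preimage $\cX_v$ of a vertex $v$ is a Cayley graph of $G_v$, which we take to be a tree whenever $G_v$ is free. In case (N), $\cX$ is a Cayley graph of $G$. The inclusions $\cX_v\to\cX$ are uniformly proper.

A point $X\in\partial G_{v_0}$ \emph{flows to} a vertex $v$ if $X\in\partial(G_{v_0}\cap G_v)$. It is then also a point of $\partial G_w$ for every $w$ on a geodesic from $v_0$ to $v$. In case (N) every point flows to every vertex.

For distinct $X,X',Z\in\partial G_v$, let the \emph{barycenter} $b_v(X,X',Z)$ be a vertex on a line $(X,X')$ in $\cX_v$ which is uniformly close to the lines $(X,Z)$ and $(X',Z)$. In a tree we take the center of the tripod. By stability of quasigeodesics there is a constant $C$ with the following property. If $v,w$ are adjacent and $X,X',Z\in\partial(G_v\cap G_w)$, then the lines $(X,X')$ in $\cX_v$ and $\cX_w$ are at Hausdorff distance at most $C$ in $\cX$, and the two barycenters are at distance at most $C$.

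\begin{defn}
A \emph{vertical ray} over a geodesic ray $(v_n)$ of $\cB$ is a sequence of vertices $x_n\in\cX_{v_n}$ with $d(x_n,x_{n+1})\le C$.
\end{defn}

Since $|m-n|\le d(x_m,x_n)\le C|m-n|$, vertical rays are uniform quasigeodesics.

\begin{lem}\label{lem:fellow}
There is a constant $D$, and for each $R$ there are constants $n_R$ and $D_R$, with the following property. Let $(x_n)$ and $(y_n)$ be vertical rays over $(v_n)$ with the same limit, and let $d(x_0,y_0)\le R$. Then the distance from $x_n$ to $y_n$ in $\cX_{v_n}$ is at most $D$ for $n\ge n_R$, and at most $D_R$ for all $n$.
\end{lem}

\begin{proof}
By hyperbolicity there are $n_R$ and a constant $D'$, independent of $R$, such that each $x_n$ with $n\ge n_R$ is $D'$-close to some $y_m$. Applying $\pi$ gives $|m-n|\le D'$, so $d(x_n,y_n)\le(1+C)D'$. For $n<n_R$ we have $d(x_n,y_n)\le R+2Cn_R$. Now use uniform properness.
\end{proof}

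The next proposition is essentially contained in \cite{KS,BHLM}.

\begin{prop}\label{prop:flow}
Let $S$ have at least three preimages in $\partial G_{v_0}$. Then there is $\xi(S)\in\partial\cB$ such that every geodesic ray $(v_n)$ from $v_0$ to $\xi(S)$ satisfies:
\begin{enumerate}
\item Every preimage of $S$ flows to every $v_n$.
\item Let $X\ne X'$ be preimages of $S$, let $m\le\infty$, and let $Z\ne X,X'$ flow to $v_n$ for all $n\le m$. Then the points $b_{v_n}(X,X',Z)$, $n\le m$, belong to one vertical ray over $(v_n)$ which converges to $S$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (T) we use the following result of Kapovich and Sardar \cite[Propositions 8.56 and 8.63]{KS}, in the form stated in \cite[Section 3.2]{BHLM}. If $S$ has more than one preimage, then there is a geodesic ray $(v_n)$ satisfying (1), and for any two preimages $X\ne X'$ every Lipschitz sequence of points $x_n\in(X,X')\subseteq\cX_{v_n}$ converges to $S$. To obtain (2), continue the sequence of barycenters along these lines by steps of length at most $C$.

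In case (N) we use the retraction of Mitra \cite{M1}. For $X\ne Z$ in $\partial K$, let $\rho$ project each tree $\cX_v$ onto its line $(X,Z)$. Adjacent trees are related by uniform quasi-isometries which move points by distance one, and these commute with the projections up to bounded error. So $\rho$ is a Lipschitz retraction of the vertex set of $\cX$, and its image is quasiconvex.

Let $\gamma$ be a geodesic ray to $S$. If $X$ is a preimage of $S$, then $\gamma$ stays at bounded distance from the image of $\rho$. Hence $d(\gamma(n),\rho\gamma(n))$ is bounded. By uniform properness, $\gamma(n)$ stays at bounded distance from the line $(X,Z)$ within its own tree. Applying this to all three sides of the triple $X,X',Z$, we see that $\gamma(n)$ stays at bounded distance from $b_{\pi\gamma(n)}(X,X',Z)$.

The map $v\mapsto b_v(X,X',Z)$ is a $C$-Lipschitz section of $\pi$, and hence a quasi-isometric embedding. It follows that $\cB$ is hyperbolic and that $\pi\gamma$ is a quasigeodesic. Let $\xi(S)$ be its limit. The section sends any geodesic ray to $\xi(S)$ to a vertical ray converging to $S$.
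\end{proof}

The point $\xi(S)$ is the limit of the projection of any geodesic ray to $S$, so it depends only on $S$.

\begin{lem}\label{lem:shadow}
In Proposition~\ref{prop:flow} assume that $G_{v_0}$ is free. Let $x_n\in\cX_{v_n}$ be the barycenters of a fixed triple of preimages of $S$.
\begin{enumerate}
\item The stabilizer of $S$ in $G_{v_0}$ is trivial.
\item Let $X$ be a preimage of $S$, and let $n(m)\to\infty$ be such that each $G_{v_{n(m)}}$ is free. Suppose that $Z_m\in\partial G_{v_0}$ flows to $v_{n(m)}$, and that the rays from $x_{n(m)}$ to $X$ and to $Z_m$ in the tree $\cX_{v_{n(m)}}$ share more than $D$ edges. Then $Z_m\to X$ in $\partial G_{v_0}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $h\ne1$ fixes $S$, then $S=h^{\pm\infty}$. The vertical ray $(x_n)$ then stays at bounded distance from $\langle h\rangle x_0\subseteq\cX_{v_0}$, which is impossible.

(2) Otherwise we may assume that $Z_m\to Z\ne X$. Choose a preimage $X'$ of $S$ different from $X$ and $Z$. For large $m$ the vertex $b_{v_0}(X,X',Z_m)$ does not depend on $m$. By Proposition~\ref{prop:flow}(2) and Lemma~\ref{lem:fellow}, the vertex $b_{v_{n(m)}}(X,X',Z_m)$ is therefore within distance $D$ of $x_{n(m)}$ for large $m$. But this vertex lies on the line $(X,Z_m)$, whose distance from $x_{n(m)}$ exceeds $D$.
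\end{proof}

\subsection{The basic estimate}

In the next statement the group $W$ is not required to fix a vertex of $\cB$. This freedom will allow us to apply Theorem~\ref{thm:inert}.

\begin{prop}\label{prop:key}
Let $v_0$ and $v_*$ be vertices with free stabilizers, and put $V=G_{v_*}$. Let $H\le G_{v_0}$ be finitely generated, and let $W\le G$ be a finitely generated free group containing $V$. Let $S_1,\dots,S_k$, $k\ge1$, be $H$-singular points in distinct $H$-orbits, and fix geodesic rays from $v_0$ to the points $\xi(S_j)$. Suppose that for infinitely many $m$ there is $g_m\in G$ such that:
\begin{enumerate}
\item each of the $k$ rays meets $Hg_mWv_*$ at distance at least $m$ from $v_0$;
\item $\rk(H\cap g_mWg_m^{-1})\le r$.
\end{enumerate}
Then $\sum_j(\deg_H(S_j)-2)\le2r-2$.
\end{prop}

\begin{proof}
Choose finite sets $A_j\subseteq\hat\iota_H^{-1}(S_j)$ with $|A_j|\ge3$, and fix a triple in each of them. By Lemma~\ref{lem:shadow}(1), the points of $\bigcup A_j$ have trivial stabilizers and lie in distinct $H$-orbits. It suffices to verify the remaining hypothesis of Proposition~\ref{prop:index}, for a group $P$ of rank at most $r$.

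\smallskip\noindent\emph{Step 1: core graphs.}
Let $T$ be a Cayley tree of $W$, and let $o$ be the identity vertex of $\cX_{v_*}$. Put $P_m=W\cap g_m^{-1}Hg_m$.

Fix $j$ and $m$, and consider the vertex of the $j$-th ray given by (1). Over this vertex the barycenter of the $j$-th triple has the form $g_{j,m}o$, where $g_{j,m}=hg_mu$ with $h\in H$ and $u\in W$. Put
\[
R=V\cap g_{j,m}^{-1}Hg_{j,m}=V\cap u^{-1}P_mu.
\]
By Proposition~\ref{prop:flow}(1) we have $g_{j,m}^{-1}A_j\subseteq\partial R$. In particular $R$ and $P_m$ have rank at least two.

Let $\Delta=T(R)/R$ and $\Gamma_m=T(P_m)/P_m$. Translation by $u$ induces an immersion $\Delta\to\Gamma_m$. Suppose that two edges of $T(R)$ have the same image in $\Gamma_m$ and also in $T(V)/V$. Then the unique element of $W$ taking one to the other lies in $R$. So $\Delta\to\Gamma_m$ is at most $c$-to-one on edges, where $c$ is the number of edges of $T(V)/V$.

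\smallskip\noindent\emph{Step 2: rational approximations.}
Let $y\in T(R)$ be the barycenter in $T$ of the $j$-th triple, translated by $g_{j,m}^{-1}$. The barycenter of the same points in $\cX_{v_*}$ is $o$, and $V\to W$ is a quasi-isometric embedding. So $y$ is at uniformly bounded distance from $1$. Hence there is $L$, independent of $j$ and $m$, with this property: if the rays in $T$ from $y$ to two points of $\partial V$ share $L$ edges, then the rays in $\cX_{v_*}$ from $o$ to these points share more than $D$ edges.

For $X\in A_j$, project the ray from $y$ to $g_{j,m}^{-1}X$ to an edge path $\varepsilon_1\varepsilon_2\dots$ in $\Delta$. Take the least $q$ such that $\varepsilon_q=\varepsilon_p$, as oriented edges, for some $p$ with $L<p<q$. The path
\[
\varepsilon_1\dots\varepsilon_{p-1}(\varepsilon_p\dots\varepsilon_{q-1})^\infty
\]
is reduced. Its lift at $y$ ends in a point $Z_{X,m}\in\partial R$. By Lemma~\ref{lem:shadow}(2),
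\begin{equation}\label{eq:conv}
g_{j,m}Z_{X,m}\to X\quad\text{in $\partial H$ as }m\to\infty.
\end{equation}

\smallskip\noindent\emph{Step 3: bounded combinatorics.}
Let $\sigma_{X,m}$ be the image of this infinite path in $\Gamma_m$. It starts at the image of $y$, which has valence at least three. The path $\varepsilon_1\dots\varepsilon_{q-1}$ crosses each edge of $\Delta$ at most $L+2$ times. So its image crosses each edge of $\Gamma_m$ at most $c(L+2)$ times. Since $\Gamma_m$ has at most $3r-3$ natural edges, $\sigma_{X,m}$ is an eventually periodic sequence of natural edges whose preperiod and period are bounded independently of $m$.

After passing to a subsequence we can therefore identify all the $\Gamma_m$ with one graph $\Gamma$, by homeomorphisms, so that each $\sigma_{X,m}$ becomes a path $\sigma_X$ independent of $m$. Let $P=\pi_1(\Gamma)$. Let $\alpha_m:P\to H$ be the resulting isomorphism $P\to P_m$, followed by conjugation by $g_m$.

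The paths $\sigma_X$ with $X\in A_j$ start at the same vertex. Lift them from one point of the universal cover of $\Gamma$, and let $Z_X\in\partial P$ be their endpoints. These points are rational. Two lifts of a vertex differ by a deck transformation, so there is $h_{j,m}\in H$ with
\[
g_{j,m}Z_{X,m}=h_{j,m}\,\alpha_m(Z_X)\qquad\text{for all }X\in A_j.
\]
By \eqref{eq:conv}, Proposition~\ref{prop:index} applies.
\end{proof}

\section{The fibers of the Cannon-Thurston map}

\subsection{Graphs of groups}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(1) Let $e_1e_2\dots$ be the ray from $v$ to $\xi(S)$. By Proposition~\ref{prop:flow}(1) the fiber of $S$ lies in $\partial(H\cap G_{e_1})$, so we may replace $H$ by $H\cap G_{e_1}$. We may assume that the lower limit $r$ is finite. Then infinitely many $e_n$ with $\rk(H\cap G_{e_n})=r$ lie in the orbit of one edge $e$. Subdivide all edges, and let $v_0$ and $v_*$ be the midpoints of $e_1$ and $e$. Proposition~\ref{prop:key}, with $k=1$ and $W=V=G_e$, gives $\deg_H(S)\le2r$.

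(2) We have $H\cap G_{e_{n+1}}=(H\cap G_{e_n})\cap G_{e_{n+1}}$, and this intersection is taken inside a vertex group. Theorem~\ref{thm:inert} and induction give $\rk(H\cap G_{e_n})\le\rk(H)$ for all $n$. Now apply (1).
\end{proof}

\subsection{Extensions}

For $Q=\Z$ the following standard lemma is due to Bieri and Strebel \cite{BS}.

\begin{lem}\label{lem:split}
Let $G$ be finitely presented, let $Q=G/K$ be free, and let $t_1,\dots,t_l\in G$ lift a basis of $Q$. Let $H\le K$ be finitely generated. Then $G$ is a multiple HNN extension, with stable letters $t_i$ and finitely generated associated subgroups, of a finitely generated group $V$ with $H\le V\le K$.
\end{lem}

\begin{proof}
Take a finite presentation of $G$ whose generators are the $t_i$ and a finite set $Y\subseteq K$ containing generators of $H$. There is a ball $\Omega$ in the free group $\langle t_1,\dots,t_l\rangle$ such that each relator is freely equal to a product of words $qy^{\pm1}q^{-1}$ with $q\in\Omega$ and $y\in Y$. Let $V\le K$ be generated by all these words. Let $E_i$ be generated by those with $q,t_iq\in\Omega$.

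The HNN extension of $V$ along the isomorphisms $E_i\to t_iE_it_i^{-1}$ maps onto $G$. In this extension each word $qyq^{-1}$ with $q\in\Omega$ equals the corresponding generator of $V$, by induction on $|q|$. So the extension is generated by $Y$ and the $t_i$, and it satisfies the relators of $G$. Hence the map is an isomorphism.
\end{proof}

The next result contains Theorem~\ref{thm:A}.

\begin{thm}\label{thm:types}
Let $G,K,Q,H$ and $N$ be as in Theorem~\ref{thm:A}. Then $\hat\iota_H$ exists. For every $H$-singular point $S$, the image in $Q$ of a geodesic ray to $S$ converges to a point of $\partial Q$, called the \emph{type} of $S$. For every $z\in\partial Q$,
\[
\sum(\deg_H(S)-2)\le2N-2,
\]
where the sum runs over the $H$-orbits of $H$-singular points of type $z$.
\end{thm}

\begin{proof}
The type is constant on $H$-orbits, since $H\le K$. It suffices to bound finite partial sums.

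Suppose that $K$ is finitely generated. Then we are in case (N), and the type of $S$ is $\xi(S)$. Apply Proposition~\ref{prop:key} with $W=V=K$ and $r=N$, using the same ray to $z$ for all the points $S_j$.

Now suppose that $Q$ is virtually free. After passing to a finite index subgroup of $G$ containing $K$, we may assume that $Q$ is free. Lemma~\ref{lem:split} then puts us in case (T), with $H\le V=G_{v_0}$. In particular $\hat\iota_H$ exists. Sending $gv_0$ to the image of $g$ in $Q$ defines a graph map $p$ from $\cB$ to the Cayley tree of $Q$.

Among the finitely generated subgroups of $K$ containing $V$, choose $W$ of least rank. Then $W$ is compressed in every finitely generated subgroup of $K$ which contains it. We claim that for each coset $g_0K$,
\begin{equation}\label{eq:level}
\sum_{HgW\subseteq g_0K}\brk(H\cap gWg^{-1})\le N-1.
\end{equation}
Indeed, take finitely many of these double cosets $Hg_0x_iW$, with $x_i\in K$. The subgroup of $K$ generated by $g_0^{-1}Hg_0$, $W$ and the $x_i$ is free. Theorem~\ref{thm:inert}, applied in this subgroup, bounds the corresponding partial sum.

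Let $S$ be $H$-singular, and let $(v_n)$ be the ray to $\xi(S)$. We show that $p(v_n)$ takes each value only finitely often. The vertices $v_n$ lie in distinct $H$-orbits, because $H$ fixes $v_0$. Each $H\cap G_{v_n}$ is non-cyclic, because its boundary contains the fiber of $S$. So the $v_n$ over a given element $g_0K$ of $Q$ give distinct double cosets $HgV\subseteq g_0K$ with $H\cap gVg^{-1}$ non-cyclic. By \eqref{eq:level} these lie in finitely many double cosets $HgW$. Fix one of them and put $P=W\cap g^{-1}Hg$. The double cosets $HguV$ with $u\in W$ correspond to the double cosets $PuV$, and $H\cap guVu^{-1}g^{-1}$ is conjugate to $P\cap uVu^{-1}$. Only finitely many of the latter groups are nontrivial, as required.

It follows that $p(v_n)$ converges to an end of $Q$, which is the type of $S$. The path $p(v_n)$ passes through every vertex of the geodesic ray from $1$ to this end.

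Let $S_1,\dots,S_k$ be $H$-singular points of type $z$ in distinct $H$-orbits, and let $(q_m)$ be the geodesic ray from $1$ to $z$. For each $j$ and $m$, choose a vertex $g_{j,m}v_0$ over $q_m$ on the ray to $\xi(S_j)$. Its distance from $v_0$ is at least $m$. Partition $\{1,\dots,k\}$ according to the double cosets $Hg_{j,m}W$. To each block $J$ attach the number
\[
r_J=\rk(H\cap g_{j,m}Wg_{j,m}^{-1})\ge2,\qquad j\in J.
\]
By \eqref{eq:level} we have $\sum_J(r_J-1)\le N-1$. For infinitely many $m$ the partition and the numbers $r_J$ are the same. Proposition~\ref{prop:key}, applied to each block with $v_*=v_0$, gives
\[
\sum_j(\deg_H(S_j)-2)\le\sum_J(2r_J-2)\le2N-2.\qedhere
\]
\end{proof}

\subsection{Mapping tori}

For the last part of Theorem~\ref{thm:B} we need to pass from Theorem~\ref{thm:KL} to reducible automorphisms. We do this by applying Theorem~\ref{thm:GJLL} to an amalgam of many copies of the free group.

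\begin{lem}\label{lem:reducible}
Let $H$ be free of rank $N\ge2$, and let $\theta\in\Out(H)$ be atoroidal. Suppose that some $\Theta\in\theta$ preserves a nontrivial free factor $A$ and induces an iwip $\theta_A\in\Out(A)$. Then $I(\theta)+I(\theta^{-1})\le4N-5$.
\end{lem}

\begin{proof}
Let $r=\rk(A)$. By Theorem~\ref{thm:KL} and symmetry, it suffices to show that
\[
I(\theta)\le I(\theta_A)+2(N-r).
\]
In $H\rtimes_\Theta\langle s\rangle$, let $g$ run over representatives of the finitely many isogredience classes in $Hs$ with $a(g)\ge3$. The sets $x\,\partial A$, for $xA\in H/A$, are disjoint and are permuted by $g$. Let $x_1\partial A,\dots,x_k\partial A$ be those which contain attracting fixed points of $g$, and let $d_i$ be the number of such points in $x_i\partial A$. Let $e$ be the number of remaining attracting fixed points. Here $k$ and $e$ depend on $g$, and
\[
a(g)-2=\sum_{i=1}^k(d_i-2)+(e+2k-2).
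\]
The element $g_i=x_i^{-1}gx_i$ lies in $As$ and has at least $d_i$ attracting fixed points in $\partial A$. No nontrivial element of $H$ commutes with $g$. It follows that the $g_i$, for all $g$ and all $i$, are pairwise non-conjugate under $A$. So $\sum_{g,i}(d_i-2)\le I(\theta_A)$, and it remains to prove that
\begin{equation}\label{eq:rel}
\sum_g(e+2k-2)\le2(N-r).
\end{equation}

Write $H=A*B$, and let $H_m=A*B_1*\dots*B_m$, where the $B_j$ are copies of $B$. Let $s$ act as $\Theta$ on each $H^{(j)}=A*B_j$, and let $g^{(j)}\in H^{(j)}s$ be the copy of $g$. Copies of different representatives $g$ are not isogredient in $H_m$, as one sees from the folding map $H_m\to H$. We estimate the contribution of the classes of $g^{(1)},\dots,g^{(m)}$ to the inequality of Theorem~\ref{thm:GJLL} for $H_m$.

First consider one of the $e$ remaining points $X$, and its copy in $\partial H^{(j)}$. This copy is not in $\partial\Fix(g^{(j)})$, since $\Fix(g^{(j)})$ is finitely generated and meets $H^{(j)}$ trivially. It is not repelling, since it is attracting within $H^{(j)}$. So it is an attracting fixed point of $g^{(j)}$ in $\partial H_m$.

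The $me$ copies obtained in this way lie in distinct $H_m$-orbits. For different $j$ this holds because $X$ contains infinitely many letters from $B$. For the same $j$, suppose that $X$ and $hX$ are both fixed by $g$, with $h\in H$. Then $h^{-1}ghg^{-1}\in H$ fixes $X$. The point $X$ is not rational, as $\theta$ is atoroidal. So $h$ commutes with $g$, and $h=1$.

If $k=0$, then there are at most $m$ classes, and they contribute at least $me-2m$.

If $k\ge1$, then all the $g^{(j)}$ and all the $g_i$ are conjugate under $H_m$ to $g_1$. Consider the Bass-Serre tree of the splitting of $H_m\rtimes\langle s\rangle$ with central vertex group $A\rtimes\langle s\rangle$ and $m$ adjacent vertex groups $H^{(j)}\rtimes\langle s\rangle$. Every vertex is the translate of a base vertex by some $y\in H_m$. If $g_1$ fixes it, then $y^{-1}g_1y$ defines an isogredience class in $As$ or in $H^{(j)}s$. Two fixed translates of the same base vertex lie in the same $\Fix(g_1)$-orbit exactly when these classes agree. Every class $[g_i]$ occurs, and a vertex of class $[g_i]$ is adjacent to a vertex of class $[g^{(j)}]$ for every $j$. So the quotient of the tree by $\Fix(g_1)$ contains a complete bipartite graph on $k$ and $m$ vertices. Therefore $\rk\Fix(g_1)\ge(m-1)(k-1)$, and the contribution is at least $2(m-1)(k-1)+me-2$.

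In both cases the contribution is at least $m(e+2k-2)-2k$. Theorem~\ref{thm:GJLL} now gives
\[
\sum_g\bigl(m(e+2k-2)-2k\bigr)\le2r+2m(N-r)-2.
\]
Dividing by $m$ and letting $m\to\infty$ yields \eqref{eq:rel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Part (2) follows from Theorem~\ref{thm:types}, since there are two types.

For (1), use the splitting of Lemma~\ref{lem:split}, and let $(g_nv_0)$ be the ray to $\xi(S)$. Each point $g_n^{-1}S$ is $V$-singular, by Proposition~\ref{prop:flow}(1). By (2), applied to $V$, these points lie in finitely many $V$-orbits. The images of the $g_n$ in $\Z$ are unbounded. So there are $m,n$ and $w\in V$ such that $g=g_nwg_m^{-1}$ fixes $S$ and does not lie in $K$. Then $S=g^{\pm\infty}$.

For (3), conjugate $H$ into $F$, and use the Bass-Serre tree of the defining splitting of $G_\varphi$, with $G_{v_0}=F$. Each vertex has exactly one neighbor with smaller image in $\Z$. So for every singular point $S$ of type $-\infty$, the ray to $\xi(S)$ is $v_n=t^{-n}v_0$. This ray is fixed by $H$. Let $T_n\subseteq\cX_{v_n}$ be the minimal subtree of $H$. Then $\Gamma_n=T_n/H$ is the core graph of $\varphi^n(H)\le F$. Let $R$ be the number of edges of $\Gamma_0$.

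Let $X\ne X'$ in $\partial H$ be preimages of such a point $S$. The branch points of $T_0$ on the line $(X,X')$ can be listed in order as $b_{v_0}(X,X',Z_i)$, $i\in\Z$, with $Z_i\in\partial H$. Consecutive ones are at distance at most $R$, and the $Z_i$ tend to $X$ and $X'$ as $i\to\pm\infty$. Every $Z_i$ flows along the whole ray. By Proposition~\ref{prop:flow}(2) and Lemma~\ref{lem:fellow}, consecutive points $b_{v_n}(X,X',Z_i)$ are at distance at most $D_R$. These are branch points of $T_n$ on the line $(X,X')$, and they tend to both of its ends. So this line crosses no natural edge of $\Gamma_n$ of length greater than $D_R$.

\smallskip\noindent\emph{Case 1: some $\Gamma_n$ has a natural edge of length greater than $D_R$.}
Removing its interior leaves one or two components. Their fundamental groups $H_i\le H$ are nontrivial and satisfy $\sum_i(\rk(H_i)-1)=N-2$. Every singular fiber of type $-\infty$ has an $H$-translate contained in some $\partial H_i$. By Theorem~\ref{thm:types}, applied to the $H_i$, the points of type $-\infty$ contribute at most $2N-4$. So the total is at most $4N-6$.

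\smallskip\noindent\emph{Case 2: all natural edges of all $\Gamma_n$ have length at most $D_R$.}
Then two of the subgroups $\varphi^n(H)$ are conjugate in $F$. Hence some $c\in G\smallsetminus K$ normalizes $H$. The induced $\theta\in\Out(H)$ is atoroidal, since $G$ contains no $\Z^2$.

The element $c$ permutes the finitely many $H$-orbits of $H$-singular points, and all fibers are finite. So, after replacing $c$ by a power, every singular point is $g^\infty$ for some $g\in Hc^{\pm1}$ which fixes its fiber pointwise. Choose a nontrivial free factor of $H$ of least rank among those with $\theta$-periodic conjugacy class. After passing to a further power, it satisfies the hypothesis of Lemma~\ref{lem:reducible}.

By \eqref{eq:NS}, repelling fixed points of $g$ are mapped to $g^{-\infty}$. So by Theorem~\ref{thm:GJLL} the fiber of $g^\infty$ consists of attracting fixed points. Distinct $H$-orbits of singular points give non-isogredient elements $g$. The total is therefore at most $I(\theta)+I(\theta^{-1})\le4N-5$.
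\end{proof}

\begin{rem}\label{rem:sharp}
For every $N\ge3$, J\"ager and Lustig \cite{JL} constructed an atoroidal iwip of $F_N$ with $2N-1$ attracting and $2N$ repelling fixed points. As observed in \cite{KL}, its mapping torus attains both bounds $2N$ and $4N-5$.

There is no atoroidal automorphism of $F_2$, but Theorem~\ref{thm:A} is sharp for $N=2$ as well. The mapping torus of $\varphi:a\mapsto ab,\ b\mapsto ba$ is hyperbolic \cite{Bu,Mu}. For each of the four letters $x\in\{a^{\pm1},b^{\pm1}\}$, the words $\varphi^{2n}(x)$ converge to an infinite word beginning with $x$. By \eqref{eq:NS}, all four limits are mapped to $t^\infty$.
\end{rem}

\appendix

\section{The hypotheses of Theorem~\ref{thm:A}}\label{app}

We use the following combination theorem. If $G_1$ and $G_2$ are hyperbolic, and a common subgroup $U$ is malnormal and quasiconvex in $G_1$, then $G_1*_UG_2$ is hyperbolic. Indeed, $G_1$ is hyperbolic relative to $U$ \cite{Bo}. So the amalgam is hyperbolic relative to $G_2$ \cite{Da}, and hence hyperbolic \cite{Os}.

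In both examples $U$ is free of rank $m\ge4$ and $M=U\rtimes\langle t\rangle$, where $t$ acts as an atoroidal automorphism with $2m$ attracting fixed points. Such an automorphism exists by Remark~\ref{rem:sharp}.

\begin{exmp}[$H$ must lie in a locally free kernel]\label{ex:1}
Let $H=F(a,x)$. The normal closure $K_0$ of $a$ in $H$ has basis $a_i=x^iax^{-i}$, $i\in\Z$. Let
\[
U=\langle a_{2^i}a_1^{-1}\mid1\le i\le m\rangle,
\]
which is a free factor of $K_0$. The core graph of $U$ in $H$ is a ladder: two $x$-paths joined by $a$-edges at the positions $1,2,4,\dots,2^m$. Every nontrivial reduced cyclic path in it contains a subpath labelled $ax^da^{-1}$ with $d\ne0$. This label can be read from only one vertex, since the nonzero differences $2^i-2^j$ are distinct. So $U$ is malnormal in $H$, and $G=H*_UM$ is hyperbolic.

The group $G$ is also an HNN extension of $H$ over $U$, so $\hat\iota_H$ exists. By \eqref{eq:NS} we have $\deg_H(t^\infty)\ge2m$, although $H$ has rank two. Thus compressedness cannot be omitted from Theorem~\ref{thm:C}(2). Taking $Q=1$ shows that local freeness cannot be omitted from Theorem~\ref{thm:A}.

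Now let $K$ be the kernel of the map $G\to F(x,t)$ which kills $a$. It acts on the Bass-Serre tree of $H*_UM$, and the quotient is the Bass-Serre tree of $\langle x\rangle*\langle t\rangle$. So $K$ is a tree of groups, whose vertex groups are conjugates of $K_0$ or $U$. Each edge group is a free factor of both adjacent vertex groups, and hence $K$ is locally free. Thus the hypothesis $H\le K$ cannot be omitted either.
\end{exmp}

\begin{exmp}[$Q$ cannot be an arbitrary hyperbolic group]\label{ex:2}
By \cite{BFH} there is a hyperbolic group $F_3\rtimes F_2$. Passing to a subgroup of finite index gives a hyperbolic group $E=H\rtimes U$ with $H=F_3$. The subgroup $U$ is a retract of $E$, so it is quasiconvex. It is also malnormal. Indeed, if $u\ne1$ and $huh^{-1}$ both lie in $U$, with $1\ne h\in H$, then $h$ and $u$ commute and generate $\Z^2$.

So $G=E*_UM$ is hyperbolic. It maps onto the hyperbolic group $Q=M$. The kernel $K$ is a free product of conjugates of $H$, and is therefore free.

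Let $z_1,\dots,z_{2m}\in\partial U$ be the attracting fixed points of $t$. By \eqref{eq:NS} there are $u_{i,n}\in U$ which converge to $z_i$ in $E\cup\partial E$ and to $t^\infty$ in $G\cup\partial G$. We may assume that the sequences $u_{i,n}^{-1}$ also converge in both spaces. Choose $1\ne h\in H$ such that $h^\infty$ differs from all the limits of these inverse sequences. Then $u_{i,n}h^\infty$ tends to $z_i$ in $\partial E$ and to $t^\infty$ in $\partial G$.

Let $X_i$ be an accumulation point of $u_{i,n}h^\infty$ in $\partial H$. The $X_i$ are distinct, since the Cannon-Thurston map $\partial H\to\partial E$ sends $X_i$ to $z_i$. But a Cannon-Thurston map $\partial H\to\partial G$ must send all $2m>6$ of them to $t^\infty$. So the conclusion of Theorem~\ref{thm:A} fails for $H$.
\end{exmp}

\end{document}
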